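\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\newcommand{\MC}{\textsc{Matching Cut}\xspace}
\newcommand{\EMC}{\textsc{Enum MC}\xspace}
\newcommand{\EMin}{\textsc{Enum Minimal MC}\xspace}
\newcommand{\EMax}{\textsc{Enum Maximal MC}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}
\newcommand{\nocollapse}{\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}}
\newcommand{\dem}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}

\title{Enumeration Kernels for Matching Cuts beyond Vertex Cover:\\ A Dichotomy for the Distance to $H$-Free Graphs}
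\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golovach, Komusiewicz, Kratsch, and Le [J.~Comput.\ Syst.\ Sci.\ 2022] gave enumeration kernels with $\Oh(k^2)$ vertices for matching cuts, where $k$ is the vertex cover number, that is, the vertex-deletion distance to $P_2$-free graphs. We determine all graphs $H$ that can replace $P_2$ if the kernel is to have polynomial size. Unless $\collapse$, the enumeration of matching cuts parameterized by the distance to $H$-free graphs has a polynomial-delay enumeration kernel of polynomial size if and only if $H$ is an induced subgraph of $P_6+P_3+sP_2$ for some $s$. The same dichotomy holds for ordinary kernels of \MC. For the distance to cluster graphs we retain the bound of $\Oh(k^2)$ vertices, both for all and for minimal matching cuts. We also rule out kernels of polynomial size for the feedback vertex number.
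\end{abstract}

\section{Introduction}

An enumeration kernel is a small instance whose solutions can be expanded, efficiently and without repetition, into all solutions of a large instance. Building on work of Creignou et al.~\cite{CMMSV}, Golovach, Komusiewicz, Kratsch, and Le~\cite{GKKL} introduced the versions in which the expansion takes polynomial time or has polynomial delay. They applied them to \EMC, \EMin, and \EMax, the problems of listing all, all minimal, and all maximal matching cuts of a graph. Their main kernels have $\Oh(k^2)$ vertices, where $k$ is the vertex cover number or the twin-cover number.

It is natural to ask how far the parameter can be lowered. Deleting a vertex cover leaves a $P_2$-free graph. Deleting a twin-cover leaves a cluster graph, that is, a $P_3$-free graph, whose cliques are moreover modules of the input graph. Gomes, Juliano, Martins, and dos Santos~\cite{GJMS} obtained a quadratic kernel for \EMC parameterized by the distance to co-cluster graphs, which are the $(P_2+P_1)$-free graphs. They named the distance to cluster graphs as their main open question. The feedback vertex number was proposed for study in~\cite{GKKL}.

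\paragraph{Our results.}
We settle the parameterization of \EMC by the distance to $H$-free graphs for every graph $H$. Assuming $\nocollapse$, a polynomial-delay enumeration kernel of polynomial size exists exactly when
\[
H\text{ is an induced subgraph of }P_6+P_3+sP_2\text{ for some }s\geq 0
\]
(Theorem~\ref{thm:dichotomy}). The same condition characterizes polynomial kernels for the decision problem \MC. The positive side includes the distances to cluster graphs, cographs, split graphs, and $P_6$-free graphs. The degree of the size bound is an absolute constant, although a large one.

For the distance to cluster graphs, a direct construction gives $\Oh(k^2)$ vertices for \EMC and \EMin. This answers the question of~\cite{GJMS}. Our lower bounds apply to all three enumeration problems and cover the feedback vertex number. We prove no new upper bound for \EMax, and none for \EMin beyond cluster graphs. Table~\ref{tab:results} lists the results.

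\begin{table}[ht]
\caption{The parameter $k$ is the vertex-deletion distance to the given class. Kernels are polynomial-delay enumeration kernels, and lower bounds assume $\nocollapse$.}\label{tab:results}
\begin{center}\small
\begin{tabular}{l|l|l}
Class & Problems & Result\\\hline
cluster graphs & \EMC, \EMin & $\Oh(k^2)$ vertices (Theorem~\ref{thm:cluster})\\
$(P_6+P_3+sP_2)$-free & \EMC & polynomial size (Theorem~\ref{thm:upper})\\\hline
linear forests; $2P_4$-free & all three, and \MC & no polynomial size (Lemma~\ref{lem:paths})\\
$3P_3$-free & all three, and \MC & no polynomial size (Lemma~\ref{lem:3P3})\\
$P_7$-free & all three, and \MC & no polynomial size (Lemma~\ref{lem:P7})
\end{tabular}
\end{center}
\end{table}

\paragraph{Related work.}
\MC is NP-complete~\cite{Chvatal}. Komusiewicz, Kratsch, and Le~\cite{KKL} gave a decision kernel with $\Oh(k^2)$ vertices for the distance to cluster graphs and excluded polynomial kernels for treewidth. Komusiewicz and Majumdar~\cite{KM} extended enumeration kernels of~\cite{GKKL} to $d$-cuts and proved a lower bound for vertex integrity. Lucke, Paulusma, and Ries~\cite{LPR} solved \MC in polynomial time on $(P_6+sP_3)$-free graphs. Our lower bound for $H=3P_3$ shows that not all of these classes yield polynomial kernels.

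We use several ideas from earlier work. Grouping inseparable vertices and counting common neighbors come from~\cite{KKL,GKKL}. The use of 2-SAT for extending partial cuts is due to Le and Le~\cite{LL}, and our case distinction for $P_6$-free graphs follows~\cite{LPR}. Marking components by obstructions of bounded size is in the spirit of the coloring kernels of Jansen and Kratsch~\cite{JK}. The general solution-lifting algorithm is a reverse search~\cite{AF}.

\paragraph{Graph notation.}
Graphs are finite and simple, and $n$ is the number of vertices of the input graph $G$. We write $P_r$ for the $r$-vertex path, $G+G'$ for a disjoint union, and $sG$ for $s$ disjoint copies of $G$. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. A \emph{linear forest} is a disjoint union of paths. The set of edges between disjoint vertex sets $A$ and $B$ is $E(A,B)$. As in~\cite{GKKL}, a \emph{matching cut} is an edge set: a possibly empty matching of the form $E(A,B)$, where $\{A,B\}$ partitions $V(G)$ into nonempty sets. Minimality and maximality refer to inclusion.

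\paragraph{Organization of the paper.}
Section~\ref{sec:basics} collects definitions and tools. Section~\ref{sec:cluster} gives the quadratic kernels and Section~\ref{sec:upper} the general kernel. Section~\ref{sec:lower} proves the lower bounds and the dichotomy, and Section~\ref{sec:conclusion} lists open questions.

\section{Enumeration Kernels and Good Colorings}\label{sec:basics}

A \emph{polynomial-delay enumeration kernel}~\cite{GKKL} of size $f$ consists of two algorithms. The \emph{kernelization algorithm} maps an instance $I$ with parameter $k$, in polynomial time, to an instance $I'$ whose size and parameter sum to at most $f(k)$. Given $I$, $I'$, and a solution of $I'$, the \emph{solution-lifting algorithm} lists a nonempty set of solutions of $I$ with polynomial delay. These sets must partition the solution set of $I$. The kernel is \emph{fully-polynomial} if each set is listed in polynomial total time. Since $I$ has a solution exactly when $I'$ has one, an enumeration kernel for any of our three problems is also a kernel for \MC.

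In the parameterization by the distance to a graph class, an instance is a graph $G$ with a \emph{modulator} $X$, that is, a vertex set such that $G-X$ is in the class, and $k=|X|$. For $H$-free graphs our upper bounds do not need $X$ to be given: the vertices of a maximal collection of disjoint induced copies of $H$ form a modulator within a factor $|V(H)|$ of the optimum.

A \emph{coloring} assigns 0 or 1 to each vertex. An edge is \emph{crossing} if its ends have different colors, and a coloring is \emph{good} if its crossing edges form a matching. Equivalently, no three-vertex path, induced or not, is \emph{alternating}, that is, has both edges crossing. The following facts are standard and immediate.

\begin{observation}\label{obs:good}
In a good coloring:
\begin{itemize}
\item[(a)] a vertex with two neighbors of the same color has that color;
\item[(b)] cliques with at least three vertices and subgraphs $K_{a,b}$ with $a\geq2$, $b\geq3$ are monochromatic;
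\item[(c)] an edge $vw$ is not crossing if $v$ and $w$ have neighbors outside $\{v,w\}$ of a common color;
\item[(d)] at most $|X|$ crossing edges have an end in a given set $X$.
\end{itemize}
\end{observation}

In the upper bounds we may assume that $G$ is connected. For \EMin, a disconnected graph has only the solution $\emptyset$, and $2P_1$ is a kernel. For \EMC, we add two adjacent vertices to $G$ and to $X$, and join both to one chosen vertex of each component. The matching cuts of the new graph are the nonempty matching cuts of $G$. Our kernels for connected graphs are connected, so adding an isolated vertex to the kernel creates exactly one more solution, $\emptyset$, which we lift to $\emptyset$.

We also assume $X\neq\emptyset$ and fix $x_0\in X$. The matching cuts of $G$ then correspond bijectively to the nonconstant good colorings in which $x_0$ has color 0.

We shall encode Boolean circuits by cliques. Each clique in such a construction has at least three vertices and is enlarged whenever a \emph{fresh}, so far unused, vertex is needed. To impose the \emph{constraint} $[A;B,C]$ on cliques $A,B,C$, join a fresh vertex of $A$ to a fresh vertex of $B$ and to a fresh vertex of $C$. This expresses exactly that $A$ has the color of $B$ or the color of $C$.

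\begin{lemma}\label{lem:circuit}
From a circuit with $\sigma$ gates (inputs, negations, and binary conjunctions), one can construct in polynomial time a connected graph with $\Oh(\sigma)$ vertices, partitioned into cliques $Q_0$, $Q_1$, and $Q_g$ for the gates $g$, with the following property. Its nonconstant good colorings in which $Q_0$ has color $0$ correspond bijectively to the input assignments; in them, $Q_1$ has color $1$ and each $Q_g$ has the value of $g$. With one more constraint, its matching cuts correspond bijectively to the satisfying assignments.
\end{lemma}

\begin{proof}
Impose $[Q_g;Q_0,Q_1]$ for every gate $g$. A good coloring in which $Q_0$ and $Q_1$ agree is then constant. For $g=\neg a$, impose $[Q_0;Q_a,Q_g]$ and $[Q_1;Q_a,Q_g]$. For $g=a\wedge b$, impose $[Q_g;Q_a,Q_b]$, $[Q_g;Q_a,Q_0]$, and $[Q_g;Q_b,Q_0]$. When $Q_0$ and $Q_1$ have colors 0 and 1, these constraints say precisely that each gate is evaluated correctly. For the last statement, add $[Q_g;Q_1,Q_1]$ for the output gate $g$.
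\end{proof}

\section{Enumeration Kernels for the Distance to Cluster Parameterization}\label{sec:cluster}

Let $G$ be connected and let every component of $G-X$ be a clique. In this section, \emph{cluster} means a component of $G-X$. An \emph{atom} is a cluster with at least three vertices, or a single vertex of a smaller cluster. Atoms are monochromatic in every good coloring, so each cluster has at most four possible colorings.

Relate distinct $x,y\in X$ if at least three atoms are adjacent to both, and call the classes of the generated equivalence relation \emph{groups}. In a good coloring, one of these three atoms has no crossing edge to $x$ or $y$. Hence each group lies in one \emph{monochromatic component}, that is, in one component of the subgraph formed by the noncrossing edges.

An atom is \emph{ambiguous} if it has neighbors in at least two groups. An ambiguous atom with $d$ neighbors in $X$ is adjacent to both members of at least $d-1\geq d/2$ pairs from different groups. Each such pair arises from at most two atoms. Therefore
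\begin{equation}\label{eq:atoms}
\sum_{A\text{ ambiguous}}|N(A)\cap X|\leq 4\binom{k}{2}.
\end{equation}
A cluster without ambiguous atoms either has all its neighbors in one group, or is an edge whose ends are attached to two different groups. We \emph{mark} the following clusters:
\begin{itemize}
\item[(i)] every cluster containing an ambiguous atom;
\item[(ii)] for every two groups, two clusters without ambiguous atoms that have neighbors in both groups, or all of them if there are fewer;
\item[(iii)] one cluster $C$ such that $G$ has a nonconstant good coloring that is constant outside $C$, if there is such a cluster.
\end{itemize}
Let $G_1$ be the graph induced by $X$ and the marked clusters. We obtain $G_0$ from $G_1$ in two steps. First, in each marked cluster with at least three vertices, we retain two neighbors of each $x\in X$ (all of them if there are fewer), retain further vertices if needed to reach three, and delete the rest. Second, for each group we add two adjacent vertices and join both to all vertices of the group. By~\eqref{eq:atoms}, $G_0$ has $\Oh(k^2)$ vertices.

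\begin{lemma}\label{lem:extend}
The good colorings of $G_0$ correspond bijectively to the good colorings of $G_1$ that are constant on every group. Each of them extends to a good coloring of $G$, and its extensions can be listed with polynomial delay.
\end{lemma}

\begin{proof}
The added vertices force each group to be monochromatic and take its color. If $x\in X$ is adjacent to a deleted vertex of a cluster, then $x$ has two retained neighbors in that cluster and so has its color. Thus restoring the deleted vertices creates no crossing edge. This proves the first statement.

For an unmarked cluster, the \emph{default} coloring gives each atom the common color of its neighbors in $X$. An atom without such neighbors lies in a two-vertex cluster and gets the color of the other vertex. The default coloring creates no crossing edge to $X$. Now color the unmarked clusters one by one, trying every choice that keeps the coloring good. The default choice is always available, so this backtracking has no dead ends and has polynomial delay.
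\end{proof}

Every good coloring $c$ of $G$ thus determines a good coloring $c_0$ of $G_0$. An \emph{island} is a monochromatic component disjoint from $X$. The islands of $c_0$ correspond to the islands of $c$ in marked clusters.

\begin{lemma}\label{lem:islands}
If $c$ has at most one island in marked clusters, then two vertices of $X$ lie in the same monochromatic component of $c$ if and only if they do so in $c_0$.
\end{lemma}

\begin{proof}
In both colorings each group lies in one monochromatic component, and $G[X]$ and the marked clusters provide the same connections. It remains to consider a monochromatic path of $c$ that joins two groups through an unmarked cluster. Two clusters were marked for these groups in~(ii). Each of them either has the common color of the two groups throughout or contains an island. So one of them joins the groups in $c_0$.
\end{proof}

Applied to a constant coloring, the lemma shows that $G_0$ is connected.

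\begin{theorem}\label{thm:cluster}
\EMC and \EMin admit polynomial-delay enumeration kernels with $\Oh(k^2)$ vertices when parameterized by the distance $k$ to cluster graphs.
\end{theorem}

\begin{proof}
The kernel is $G_0$ for both problems. For \EMC, we lift a nonconstant coloring $c_0$ to all its extensions, using Lemma~\ref{lem:extend}.

In a connected graph, a matching cut is minimal exactly when it is a minimal edge cut, that is, when its coloring has exactly two monochromatic components. Let $c_0$ be nonconstant. If there are two islands in marked clusters, then both $c$ and $c_0$ have at least three monochromatic components. Otherwise, by Lemma~\ref{lem:islands}, the number for $c$ exceeds the number for $c_0$ by the number of islands in unmarked clusters. So $c$ gives a minimal cut if and only if $c_0$ does and no unmarked cluster contains an island. For \EMin, we therefore restrict the backtracking to choices without islands. The default choice is one of them, so the output is nonempty and the delay remains polynomial.

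It remains to list the solutions $c$ for which $c_0$ is constant. If there is one, then resetting all but one suitable cluster to the color of $X$ shows that a cluster was marked in~(iii). That cluster gives a known matching cut of $G_0$, inside which we compute a minimal edge cut $M^*$. When lifting $M^*$, we additionally output the remaining solutions. For \EMC, we list the extensions of the constant coloring and skip the constant one. For \EMin, such a solution has exactly one island and hence is constant outside one unmarked cluster, so we can test all of the at most $4n$ candidates.
\end{proof}

In contrast to the vertex cover case, the kernel for \EMin cannot be fully-polynomial. Take cliques $\{x_1,\dots,x_r\}$ and $\{y_1,\dots,y_r\}$, and join each $x_i$ to $y_i$ by $\ell$ paths of length three. The distance to cluster graphs is at most $2r$. For each $i$, cut one of the paths at $x_i$ and the others in the middle. This gives $\ell^r$ minimal matching cuts, whereas a fully-polynomial kernel allows only $f(r)n^{\Oh(1)}$ solutions.

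\section{Enumeration Kernels for the Distance to \texorpdfstring{$(P_6+P_3+sP_2)$}{(P6+P3+sP2)}-Free Graphs}\label{sec:upper}

We first split the good colorings into classes described by 2-CNF formulas. We then show that a small circuit recognizes certain nonempty classes from which all other nonempty classes can be reached. Lemma~\ref{lem:circuit} turns this circuit into the kernel.

A \emph{part} is the vertex set $C$ of a union of components of $G-X$. A \emph{branch} of $C$ is a coloring $\varphi$ of a set $D\subseteq C$. A component of $G[C\setminus D]$ is a \emph{tail} if it has exactly two vertices and at least one of them has degree one in $G[C]$; we fix one such vertex as its \emph{tip}. A coloring \emph{obeys} $\varphi$ if it extends $\varphi$ and is constant on every component of $G[C\setminus D]$ that is not a tail. A family of branches is \emph{complete} if every good coloring of $G$ obeys exactly one of its members.

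\begin{lemma}\label{lem:structure}
For every $s$ there is a constant $c_s$ with the following property. If $G-X$ is $(P_6+P_3+sP_2)$-free, then in polynomial time one can find a set $Z\subseteq V(G)\setminus X$ with $|Z|\leq c_s$ and either
\begin{itemize}
\item[(A)] conclude that $G-(X\cup Z)$ is $P_6$-free, or
\item[(B)] find a complete family of at most $c_s$ branches for the part $V(G)\setminus(X\cup Z)$, with respect to the modulator $X\cup Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J=G-X$. We partition $V(J)$ into \emph{blocks}, starting from singletons. As long as possible, we merge all blocks meeting a common $K_{2,3}$ subgraph of $J$, or two blocks such that the edges between them do not form a matching. By Observation~\ref{obs:good}, every block is monochromatic in every good coloring. Blocks induce connected subgraphs, the edges between two blocks form a matching, and vertices in different blocks have at most two common neighbors in $J$.

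Choose greedily a maximal family $\mathcal P$ of induced $P_3$'s of $J$ such that no block meets two of them. Let $R$ be the Ramsey number that guarantees a monochromatic $K_{s+7}$ in every edge coloring of $K_R$ with ten colors.

Suppose that $|\mathcal P|\geq R$. Order the paths and the vertices of each path. Label a pair of paths by some $(\alpha,\beta)$ such that vertex $\alpha$ of the earlier path is adjacent to vertex $\beta$ of the later one, and by ``none'' if there is no such edge. There are $s+7$ paths whose pairs all have the same label. A label $(\alpha,\beta)$ would give a $K_{2,3}$ on five different paths, and this subgraph would lie in one block. So these paths are pairwise nonadjacent. Let $Z$ consist of their vertices and all vertices of $J$ with neighbors in two of them. The bound on common neighbors shows that $|Z|=\Oh((s+7)^2)$. An induced $P_6$ of $J-Z$ has neighbors in at most six of the paths, and the other $s+1$ would complete an induced $P_6+P_3+sP_2$. Hence (A) holds.

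Now suppose that $|\mathcal P|<R$, and let $S$ be the union of the at most $3R$ blocks meeting paths of $\mathcal P$. By maximality, $J-S$ is a cluster graph. A \emph{link} is a path $qvwp$ such that $\{v,w\}$ is a component of $J-S$, $q,p\in S$, and no block in $S$ contains both a neighbor of $v$ and a neighbor of $w$. Choose a maximal family of vertex-disjoint links, and let $Z$ be the set of their vertices.

We claim that for each ordered pair $(S_1,S_2)$ of blocks, at most $s+10$ of these links have $q\in S_1$ and $p\in S_2$. Suppose that there are $s+11$ such links $q_iv_iw_ip_i$. The only neighbor of $v_i$ in $S_1\cup S_2$ is $q_i$, and the only neighbor of $w_i$ there is $p_i$. So a shortest $q_1$--$q_2$ path in $J[S_1]$ extends to an induced path $w_1v_1q_1\cdots q_2v_2w_2$. Let $P$ consist of its first six vertices; at most four of them lie in $S_1$. Discard the links $1$ and $2$, the at most four links with $q_i\in P$, and the at most four links for which $p_i$ has a neighbor in $P\cap S_1$. At least $s+1$ links remain. The path $P$, the path $v_iw_ip_i$ of one remaining link, and the edges $v_jw_j$ of $s$ others induce $P_6+P_3+sP_2$. This proves the claim, so $|Z|$ is bounded in terms of $s$.

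Take as branches the at most $2^{3R}$ colorings of $S\setminus Z$ that are constant on blocks. Every good coloring of $G$ extends exactly one of them. The components of $J-S-Z$ are components of $J-S$, and those of size other than two are monochromatic. Let $\{v,w\}$ be one that is not a tail. Then $v$ and $w$ both have neighbors in $S\setminus Z$. Since no link avoids $Z$, some block in $S$ contains neighbors of both, and $vw$ is not crossing by Observation~\ref{obs:good}(c). So the family is complete, and (B) holds.
\end{proof}

Next, we describe how the modulator interacts with a branch. A \emph{demand} for a part $C$ is a pair $(\psi,F)$, where $\psi$ colors a subset $\dom\psi$ of $X$ and $F\subseteq E(\dom\psi,C)$. We call $\dom\psi$ its vertices and $F$ its edges. A \emph{subdemand} is a demand $(\psi',F')$ with $\psi'\subseteq\psi$ and $F'\subseteq F$.

A coloring $c$ of $C$ \emph{satisfies} $(\psi,F)$ if, in the coloring $\psi\cup c$ of $G[\dom\psi\cup C]$, no vertex of $C$ has two crossing edges and no edge of $F$ is crossing. It then satisfies all subdemands. A branch \emph{admits} a demand if some coloring obeys the branch and satisfies the demand. For a coloring $\chi$ of all of $X$ and an edge set $Y$, we write
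\[
\dem{\chi}{Y}=(\chi,\,E(X,C)\setminus Y).
\]
This demand allows only edges of $Y$ to cross between $X$ and $C$.

A three-vertex path either contains a precolored vertex or lies in a component that the branch requires to be monochromatic. In the first case, forbidding it to alternate takes clauses with at most two literals. This gives the following.

\begin{observation}\label{obs:2sat}
Whether a branch admits a demand can be decided in polynomial time by 2-SAT. If $V(G)\setminus X$ is partitioned into parts, then the good colorings of $G$ that extend a given coloring of $X$ and obey a given branch of each part are the models of a 2-CNF formula computable in polynomial time.
\end{observation}

\begin{lemma}\label{lem:small}
If a branch does not admit a demand, then it does not admit some subdemand with at most eight vertices and at most two edges.
\end{lemma}

\begin{proof}
Let $\varphi$ be the branch, $D$ its domain, $W$ the set of tips, and $(\psi,F)$ the demand. Let $\Phi$ be a 2-CNF formula describing the good colorings of $G[C\setminus W]$ that extend $\varphi$ and are constant on each component of $G[C\setminus D]$ that is not a tail. A coloring of $C$ obeys $\varphi$ and satisfies $(\psi,F)$ exactly when it satisfies $\Phi$ and the following \emph{conditions}:
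\begin{itemize}
\item for each edge of $F$, that it is not crossing;
\item for each three-vertex path that has its middle vertex in $C$, meets $\dom\psi\cup W$, and contains no edge of a non-tail component, that it is not alternating.
\end{itemize}
Each condition involves at most two vertices of $X$. Tips have no neighbors in $D$, so the vertices of $C\setminus D$ in a condition are either at most one vertex or the two vertices of a tail.

The lemma is immediate if $\Phi$ is unsatisfiable, if a condition without vertices in $C\setminus D$ fails, or if two edges of $F$ join one vertex of $C$ to vertices of different colors. Assume that none of this happens. For $v\in C\setminus(D\cup W)$, call the literal $v=b$ \emph{excluded} if the conditions involving $v$ or, when $v$ is in a tail, its tip cannot all be met with $v=b$. The tips can be colored independently of each other. So our hypothesis says that every model of $\Phi$ makes some excluded literal true.

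There are at most two excluded literals such that every model makes one of them true. Indeed, suppose that a minimal such set has at least three members. For three of them, take a model in which that member is the only true one. The coordinatewise majority of these models is a model of the 2-CNF formula $\Phi$ in which no member is true, a contradiction.

A literal is excluded either by one condition not involving a tip, or by at most two conditions involving the tip, one for each of its colors. In the latter case they are not both edge conditions, as the two edges would join the tip to different colors. So each exclusion needs at most four vertices of $X$ and one edge of $F$. Collecting these for the two literals gives the subdemand.
\end{proof}

A $P_6$-free component may need many branches. The next lemma shows that boundedly many of them suffice for any one demand. We use the following theorem.

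\begin{proposition}[van 't Hof and Paulusma~\cite{HP}]\label{prop:hp}
Every connected $P_6$-free graph with at least two vertices has a dominating induced $6$-cycle or a dominating, not necessarily induced, complete bipartite subgraph. Such a subgraph can be found in polynomial time.
\end{proposition}

Put $\gamma=2^{12}$. Given a family of branches, call a demand \emph{narrow} if it has at most six vertices and at most six edges and is admitted by at most $\gamma$ branches of the family.

\begin{lemma}\label{lem:P6}
For a $P_6$-free component $C$ of $G-X$, one can compute in polynomial time a complete family of branches and designate at most $\gamma$ of them as \emph{basic}, so that the following holds for every coloring $\chi$ of $X$.
\begin{itemize}
\item[(a)] If $Y$ is a matching and no basic branch admits $\dem{\chi}{Y}$, then $\dem{\chi}{Y}$ has a narrow subdemand.
\item[(b)] If no branch of the family admits $\dem{\chi}{\emptyset}$, then the same is true of a subdemand with at most $8\gamma+6$ vertices.
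\end{itemize}
\end{lemma}

\begin{proof}
Statement (b) follows from (a): take a narrow subdemand of $\dem{\chi}{\emptyset}$ and, for each branch admitting it, add the subdemand given by Lemma~\ref{lem:small}. If the family has at most $\gamma$ members, we declare all of them basic, and (a) holds because the empty demand is narrow. This covers $|C|=1$. Otherwise we apply Proposition~\ref{prop:hp} to $G[C]$.

Suppose that there is a dominating induced 6-cycle. Every other vertex of $C$ has at least two neighbors on it, since exactly one would give an induced $P_6$. Fix the colors on the cycle. A vertex that sees only one color there must have that color. A vertex that sees both has a crossing edge to the cycle, so a good coloring allows at most six such vertices. Hence $G[C]$ has at most $2^{12}$ good colorings, and we take them as the branches.

Suppose that there is a dominating $K_{a,b}$ with $2\leq a\leq b$. We take its two constant colorings as branches. By Observation~\ref{obs:good}(c), a good coloring extending one of them obeys it. The subgraph can have a nonconstant good coloring only if $a=b=2$, and then there are at most four. In each, all four vertices already have a crossing edge, so the colors of all their neighbors are determined. This adds at most four branches, each with domain $C$.

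In the remaining case there is a dominating star with center $r$. Let $U=N(r)\cap C$ and $L=C\setminus(U\cup\{r\})$, so that every vertex of $L$ has a neighbor in $U$. For $b\in\{0,1\}$, the branch $\varphi_b$ gives color $b$ to $U\cup\{r\}$. For $u\in U$, the branch $\varphi_{b,u}$ gives color $b$ to $(U\setminus\{u\})\cup\{r\}$ and color $1-b$ to $u$ and its neighbors in $L$. Each good coloring extends exactly one of these branches. It also obeys that branch, since each uncolored vertex has a neighbor precolored $b$. The basic branches are $\varphi_0$ and $\varphi_1$.

We show that if $\varphi_0$ does not admit $\dem{\chi}{Y}$, then some subdemand with at most three vertices and three edges is not admitted by $\varphi_0$ and is admitted by at most 15 branches $\varphi_{0,u}$. Its union with the symmetric subdemand for color 1 is then narrow.

An \emph{anchor} is an edge $xv\notin Y$ with $x\in X$, $\chi(x)=1$, and $v\in L$. Let $T$ be the union of the components of $G[L]$ that contain an end of an anchor. Let $c$ color $T$ with 1 and $C\setminus T$ with 0. Then $c$ obeys $\varphi_0$, so it does not satisfy $\dem{\chi}{Y}$. Thus there is a \emph{violation}: a crossing edge of $E(X,C)\setminus Y$, or an alternating path with its middle vertex in $C$. Every crossing edge at a vertex of $L\setminus T$ goes to $X$ and, not being an anchor, belongs to the matching $Y$. Consequently, the violation contains no vertex of $L\setminus T$.

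We build a subdemand and a set $A\subseteq U$ by treating each of the at most three vertices $z$ of the violation.
\begin{itemize}
\item If $z\in X$, add $z$ to the subdemand. If $z\in U$, add $z$ to $A$. If $z=r$, do nothing.
\item If $z\in T$, choose an anchor $xv$ and an induced $v$--$z$ path in $G[L]$. This path has at most five vertices. Add $x$ and $xv$ to the subdemand, and add to $A$ one neighbor in $U$ of each vertex of the path.
\end{itemize}
If the violation is an edge, we also add that edge. The subdemand has at most three vertices and three edges, and $|A|\leq15$.

Suppose that a coloring satisfies this subdemand and gives color 0 to $A\cup\{r\}$. On each chosen path, the first vertex has color 1 because of its anchor. It has a crossing edge to $A$, so the next vertex has color 1, and so on up to $z$. Hence the coloring agrees with $c$ on the violation, which is impossible. So neither $\varphi_0$ nor any $\varphi_{0,u}$ with $u\notin A$ admits the subdemand.
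\end{proof}

Our last tool is the sunflower lemma (see~\cite[Section~2.6]{book}). To \emph{reduce} a family of sets of size at most a constant $d$, we repeatedly delete one member of a sunflower with $k+2$ members. In polynomial time, this leaves $\Oh(k^d)$ sets. A set of size at most $k$ that meets $k+1$ members of a sunflower meets its core. Hence the original and the reduced family have the same hitting sets of size at most $k$.

\begin{theorem}\label{thm:upper}
For every fixed $s\geq0$, \EMC admits a polynomial-delay enumeration kernel of polynomial size when parameterized by the distance to $(P_6+P_3+sP_2)$-free graphs. The degree of the polynomial does not depend on $s$.
\end{theorem}

\begin{proof}
Let $G$ be connected. Apply Lemma~\ref{lem:structure}, add $Z$ to $X$, and let $k=\max\{|X|,c_s,2\}$. In case~(A), the parts are the components of $G-X$, with the families of Lemma~\ref{lem:P6}. In case~(B), there is a single part with at most $k$ branches. From now on, branches are taken from these families.

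We \emph{mark} some parts and declare some of their branches \emph{preferred}. In case~(B), the single part is marked and all its branches are preferred. In case~(A), we proceed as follows.
\begin{itemize}
\item[(i)] Say that $\psi$ \emph{obstructs} $C$ if no branch of $C$ admits $(\psi,E(\dom\psi,C))$. For each coloring $\psi$ of at most $8\gamma+6$ vertices of $X$, mark $k+1$ parts obstructed by $\psi$, or all of them if there are fewer.
\item[(ii)] For each marked part and each coloring $\psi$ of at most six vertices of $X$, reduce the family $\{F\mid(\psi,F)\text{ is narrow}\}$. A branch is preferred if it is basic or admits one of the surviving narrow demands.
\end{itemize}
This takes polynomial time. There are $k^{\Oh(1)}$ marked parts, each with $k^{\Oh(1)}$ preferred branches. Let $G_1$ be the graph induced by $X$ and the marked parts.

\begin{claim}\label{cl:unmarked}
Suppose that a coloring $\chi$ of $X$ extends to a good coloring of $G_1$ that obeys a branch of each marked part. Then every unmarked part has a branch admitting $\dem{\chi}{\emptyset}$.
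\end{claim}

\begin{proof}
Otherwise, by Lemma~\ref{lem:P6}(b), an unmarked part is obstructed by a restriction $\psi$ of $\chi$ to at most $8\gamma+6$ vertices. So $\psi$ obstructs $k+1$ marked parts. Each of them has a crossing edge to $X$, contrary to Observation~\ref{obs:good}(d).
\end{proof}

For such a coloring $\chi$, the unique \emph{preferred} branch of an unmarked part is the first one, in a fixed order, that admits $\dem{\chi}{\emptyset}$.

A \emph{configuration} consists of a coloring $\chi$ of $X$ with $\chi(x_0)=0$ and one branch of each part. A good coloring of $G$ \emph{realizes} it if it extends $\chi$ and obeys these branches. By completeness, each good coloring giving color 0 to $x_0$ realizes exactly one configuration. A configuration is \emph{normal} if it is realizable and all its branches are preferred.

\begin{claim}\label{cl:exchange}
In a realizable configuration, any branch that is not preferred can be replaced by a preferred branch of the same part so that the configuration remains realizable.
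\end{claim}

\begin{proof}
Let $c$ realize the configuration, let $\varphi$ be the branch, and let $C$ be its part. The set $Y$ of crossing edges between $X$ and $C$ is a matching of size at most $k$, and $\varphi$ admits $\dem{\chi}{Y}$. It suffices to find a preferred branch admitting $\dem{\chi}{Y}$, since we can then recolor $C$ without creating a new crossing edge at $X$. If $C$ is unmarked, Claim~\ref{cl:unmarked} provides it.

If $C$ is marked, then we are in case~(A). Suppose that no basic branch admits $\dem{\chi}{Y}$. By Lemma~\ref{lem:P6}(a), there is a narrow demand $(\psi,F)$ with $\psi\subseteq\chi$ and $F\cap Y=\emptyset$. As $|Y|\leq k$, some surviving narrow demand $(\psi,F')$ also has $F'\cap Y=\emptyset$. Then $\varphi$ admits $(\psi,F')$ and is preferred, a contradiction.
\end{proof}

\begin{claim}\label{cl:circuit}
In polynomial time, one can construct a circuit of size $k^{\Oh(1)}$ whose satisfying assignments correspond bijectively to the normal configurations. The bijection and its inverse are computable in polynomial time.
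\end{claim}

\begin{proof}
The input of the circuit encodes $\chi$ and one preferred branch of each marked part. Each such choice has one encoding, and other inputs are rejected. By Claim~\ref{cl:unmarked}, a choice extends to a normal configuration exactly when $G_1$ has a good coloring that extends $\chi$ and obeys the chosen branches. The normal configuration is then unique.

For each marked part, each of its preferred branches $\varphi$, and each coloring $\psi$ of at most eight vertices of $X$, reduce the family
\[
\{F\mid |F|\leq2\text{ and }\varphi\text{ does not admit the demand }(\psi,F)\}.
\]
Call the surviving demands the \emph{conflicts} of $\varphi$. There are $k^{\Oh(1)}$ conflicts in total. We claim that the required coloring of $G_1$ exists if and only if there is a set $Y$ of edges between $X$ and the marked parts such that
\begin{itemize}
\item $Y$ and the crossing edges of $\chi$ in $G[X]$ together form a matching, and
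\item $Y$ meets $F$ for every conflict $(\psi,F)$ of a chosen branch with $\psi\subseteq\chi$.
\end{itemize}
Given the coloring, let $Y$ be its set of crossing edges between $X$ and the marked parts. Conversely, such a set $Y$ has size at most $k$, so it also hits the corresponding families before reduction. By Lemma~\ref{lem:small}, every chosen branch admits $\dem{\chi}{Y}$. The resulting colorings of the marked parts, together with $\chi$, form a good coloring of $G_1$.

We may restrict $Y$ to edges that occur in conflicts. Its existence is then a 2-SAT problem with one variable for each such edge. This problem is determined by the input of the circuit and a table of $k^{\Oh(1)}$ bits, which records $G[X]$ and the conflicts with their vertices renumbered. It can thus be constructed and solved in time $k^{\Oh(1)}$. The standard simulation of algorithms by circuits, with the table hardwired, gives the circuit.
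\end{proof}

We define the \emph{parent} of a realizable configuration that is not normal. Take the first part whose branch is not preferred, and replace this branch by the first preferred branch that preserves realizability. Claim~\ref{cl:exchange} shows that the parent exists, and by Observation~\ref{obs:2sat} it is computable in polynomial time. It has one nonpreferred branch fewer. So the realizable configurations form a forest of depth at most $n$ whose roots are the normal configurations. The children of a configuration can be found in polynomial time by trying all changes of a single branch.

Given a root, we traverse its tree depth-first. On first visiting a configuration, we list the colorings that realize it. They are the models of a satisfiable 2-CNF formula, so backtracking with a satisfiability test lists them with polynomial delay. Every node produces output and the depth is at most $n$, so the whole traversal has polynomial delay. The lists of the different roots partition the good colorings that give color 0 to $x_0$.

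One of these colorings is constant and must be skipped. The kernelization algorithm finds its root by following parents and runs the traversal for at most two outputs. If the constant coloring is the only output, it modifies the circuit to reject this root. Now each satisfying assignment yields a nonempty set of matching cuts, and these sets partition the matching cuts of $G$. The kernel is the graph that Lemma~\ref{lem:circuit} associates with the satisfying assignments of this circuit, with its whole vertex set as modulator. The solution-lifting algorithm reads the assignment from the given matching cut and runs the traversal. All exponents in the size bounds are absolute constants.
\end{proof}

\section{Kernelization Lower Bounds and the Dichotomy}\label{sec:lower}

We use OR-cross-compositions from 3-SAT. Let $\Phi_1,\dots,\Phi_t$ be formulas on the same $\nu\geq2$ variables, each with $m\geq1$ clauses of three literals. By repeating formulas, we assume that $t=2^h$ with $h\geq1$. Suppose that one can construct in polynomial time a graph $G$ and a modulator $X$ of size polynomial in $\nu+m+h$ such that $G$ has a matching cut if and only if some $\Phi_i$ is satisfiable. By the theorem of Bodlaender, Jansen, and Kratsch~\cite{BJK}, \MC then has no kernel of size polynomial in $|X|$ unless $\collapse$. We call a graph class \emph{hard} if there is such a construction with $G-X$ in the class.

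Introduce selector variables $s_1,\dots,s_h$ and identify their assignments with the indices $1,\dots,t$. The \emph{frame} is the graph of Lemma~\ref{lem:circuit}, without the output constraint, for the circuit consisting of all $\nu+h$ variables and their negations. It has $\Oh(\nu+h)$ vertices and a clique $Q_\ell$ for each literal $\ell$. We always give $Q_0$ color 0. A good coloring of the frame is then either constant, or gives $Q_1$ color 1 and encodes a truth assignment.

To \emph{tie} a vertex to a clique, join it to two vertices of the clique. This forces the vertex to have the color of the clique and creates no crossing edge. To tie a clique, tie one of its vertices.

\begin{lemma}\label{lem:paths}
The class of linear forests and the class of $2P_4$-free graphs are hard.
\end{lemma}

\begin{proof}
Extend every clause of $\Phi_i$ by the $h$ selector literals that are false under assignment $i$. The conjunction $\Psi$ of all extended clauses is satisfiable if and only if some $\Phi_i$ is. Let $X$ be the vertex set of the frame. For each clause $\ell_1\vee\dots\vee\ell_d$ of $\Psi$, add a path
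\[
e\;q_0\;u_1\,f_1\,u'_1\;q_1\;u_2\,f_2\,u'_2\;q_2\;\cdots\;u_d\,f_d\,u'_d\;q_d\;e'.
\]
Tie $e$ and $e'$ to $Q_0$, each $q_i$ to $Q_1$, and each $f_i$ to $Q_{\ell_i}$.

Consider a good coloring. If it is constant on the frame, then it is constant everywhere, because each untied path vertex has two tied neighbors. Otherwise it encodes an assignment, and $eq_0$ and $q_de'$ are crossing. Suppose that all literals of the clause are false. Then $u_1$ has color 1, so $u_1f_1$ is crossing, $u'_1$ has color 0, and $u'_1q_1$ is crossing. Repeating this argument shows that $u'_dq_d$ is crossing, which gives $q_d$ two crossing edges. So the assignment satisfies $\Psi$.

Conversely, color the frame and the tied vertices according to a satisfying assignment, and choose a true literal $\ell_j$ in each clause. Color $(u_i,u'_i)$ with $(1,1)$ if $\ell_i$ is true, with $(1,0)$ if $\ell_i$ is false and $i<j$, and with $(0,1)$ if $\ell_i$ is false and $i>j$. Then $q_i$ can have a crossing edge only to its left if $i<j$, and only to its right if $i\geq j$. All other vertices also have at most one crossing edge.

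Thus linear forests are hard. Now make all vertices $q_i$ of all paths pairwise adjacent. They are all tied to $Q_1$, so the good colorings do not change. Every induced $P_4$ of $G-X$ meets the new clique, and hence $G-X$ is $2P_4$-free.
\end{proof}

The next construction consists of links, the structures that Lemma~\ref{lem:structure} eliminates.

\begin{lemma}\label{lem:3P3}
The class of $3P_3$-free graphs is hard.
\end{lemma}

\begin{proof}
We build a rooted tree $T$ whose nonroot nodes are labeled by literals. Start with a complete binary tree of depth $h$. The two children of each node at depth $j-1$ have labels $s_j$ and $\neg s_j$, and both have \emph{slot} $j$. Below its $i$th leaf, attach one three-node path for each clause of $\Phi_i$. The $o$th node on the path of clause $j$ is labeled by the $o$th literal of that clause and has slot $(j,o)$.

An assignment \emph{reaches} a node if all labels on the path from the root to this node, including its own, are false. Exactly one node is reached at each depth up to $h$. Hence reached nonroot nodes have distinct slots, and some $\Phi_i$ is satisfiable if and only if some assignment reaches no leaf of $T$.

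Enlarge each clique $Q_\ell$ of the frame by a vertex $x_{\ell,\sigma}$ for every slot $\sigma$. Let $X$ be the resulting vertex set, so $|X|=\Oh((\nu+h)(m+h))$. Outside $X$, add the following.
\begin{itemize}
\item Cliques $A_0$ and $A_1$, tied to $Q_0$ and $Q_1$, respectively.
\item For each node $a$, a clique $B_a$ with the constraint $[B_a;A_0,A_1]$. Tie $B_a$ to $Q_0$ if $a$ is the root, and to $Q_1$ if $a$ is a leaf.
\item For each nonroot node $a$ with parent $b$, label $\ell$, and slot $\sigma$, two new vertices $v_a,w_a$, the edge $v_ax_{\ell,\sigma}$, and a path $y_aq_av_aw_ap_az_a$, where $y_a\in B_b$, $q_a\in A_1$, $p_a\in A_0$, and $z_a\in B_a$ are fresh.
\end{itemize}
Deleting the two cliques $A_0$ and $A_1$ from $G-X$ leaves a cluster graph. So $G-X$ is $3P_3$-free.

Consider a good coloring. If it is constant on the frame, then all the added cliques have color 0. Observation~\ref{obs:good}(a) gives color 0 to every $v_a$ and then to every $w_a$. A nonconstant good coloring therefore encodes an assignment. We show by induction that $B_a$ has color 0 for every reached node $a$. This holds for the root. Let $a$ be reached and let $B_b$ have color 0 for its parent $b$. Then $y_aq_a$ is crossing, so $v_a$ has color 1. The label of $a$ is false, so $v_ax_{\ell,\sigma}$ is crossing and $w_a$ has color 1. Then $w_ap_a$ is crossing, and $z_a$ has color 0, as claimed. Since the cliques of the leaves have color 1, no leaf is reached.

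Conversely, take an assignment that reaches no leaf, and color the frame, $A_0$, and $A_1$ accordingly. Give $B_a$ color 0 exactly when $a$ is reached. Color the path of a nonroot node $a$ as follows.
\[
\begin{array}{l|cccccc|c}
 &y_a&q_a&v_a&w_a&p_a&z_a&x_{\ell,\sigma}\\\hline
a\text{ reached}&0&1&1&1&0&0&0\\
\text{label true}&0\text{ or }1&1&1&0&0&1&1\\
\text{label false, parent not reached}&1&1&0&0&0&1&0
\end{array}
\]
Each path vertex has at most one crossing edge. The edge $v_ax_{\ell,\sigma}$ is crossing only if $a$ is reached, and reached nodes have distinct slots. So the coloring is good.
\end{proof}

\begin{lemma}\label{lem:P7}
The class of $P_7$-free graphs is hard.
\end{lemma}

\begin{proof}
We use neither the frame nor the selector variables. Let $X$ be a clique with a vertex $x_\ell$ for each literal $\ell$ and a vertex $x_{j,o}$ for each $j\in\{1,\dots,m\}$ and $o\in\{1,2,3\}$. For each formula $\Phi_i$, we add a component of $G-X$. It contains a clique $T_i$ with a vertex $t_z$ for each variable $z$ and a vertex $t_j$ for each clause $j$, together with the following gadgets. We omit the index $i$ from the vertex names.
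\begin{itemize}
\item For each variable $z$ and each $\ell\in\{z,\neg z\}$, add a vertex $w_\ell$ adjacent to $t_z$ and $x_\ell$. For every position $(j,o)$ at which $\Phi_i$ contains the complement of $\ell$, add a vertex $y_{j,o}$ adjacent to $w_\ell$ and $x_{j,o}$.
\item For each clause $j$, add a path $a_{j,1}\,b_j\,a_{j,2}\,b'_j\,a_{j,3}$. Join $b_j$ and $b'_j$ to $t_j$, and join each $a_{j,o}$ to $x_{j,o}$.
\end{itemize}
In a gadget together with its clique vertex, induced paths have at most five vertices, and those starting at the clique vertex have at most three. An induced path of $G-X$ contains at most two vertices of $T_i$, so it has at most six vertices.

Consider a good coloring in which $X$ has color 0. If $T_i$ has color 0, then so does its entire component. Indeed, Observation~\ref{obs:good}(a) applies to each $w_\ell$ and then to each $y_{j,o}$. At least one of $b_j,b'_j$ has color 0, so it also applies to $a_{j,2}$, then to $b_j$ and $b'_j$, and then to $a_{j,1}$ and $a_{j,3}$.

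In a nonconstant good coloring, some $T_i$ therefore has color 1. For each variable $z$, choose $\ell\in\{z,\neg z\}$ such that $w_\ell$ has color 1, and make $\ell$ true. Since $w_\ell x_\ell$ is crossing, all other neighbors of $w_\ell$ have color 1. Thus $y_{j,o}x_{j,o}$ is crossing whenever the literal at $(j,o)$ is false. For each clause $j$, some $a_{j,o}$ has color 1, as otherwise both neighbors $b_j,b'_j$ of $t_j$ would have color 0. Then $a_{j,o}x_{j,o}$ is crossing, so the literal at $(j,o)$ is true. Hence $\Phi_i$ is satisfiable.

Conversely, take a satisfying assignment of $\Phi_i$. In its component, give color 1 to $T_i$, to each $w_\ell$ with $\ell$ true, and to the vertices $y_{j,o}$ adjacent to these $w_\ell$. For each clause $j$, choose a position $o$ with a true literal, and give color 1 to $a_{j,o}$ and its neighbors in $\{b_j,b'_j\}$. Give color 0 to all other vertices of $G$. Each vertex outside $X$ has at most one crossing edge, as does each $x_\ell$. The edge $x_{j,o}y_{j,o}$ is crossing only for a false literal, and $x_{j,o}a_{j,o}$ only for a true one. So the coloring is good.
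\end{proof}

We can now prove the dichotomy.

\begin{theorem}\label{thm:dichotomy}
Assume that $\nocollapse$, and let $H$ be a graph. For the parameterization by the distance to $H$-free graphs, the following are equivalent.
\begin{itemize}
\item[(i)] $H$ is an induced subgraph of $P_6+P_3+sP_2$ for some $s\geq0$.
\item[(ii)] \EMC admits a polynomial-delay enumeration kernel of polynomial size.
\item[(iii)] \MC admits a polynomial kernel.
\end{itemize}
If (i) fails, then \EMin and \EMax have no polynomial-delay enumeration kernels of polynomial size either.
\end{theorem}

\begin{proof}
If (i) holds, then every $H$-free graph is $(P_6+P_3+sP_2)$-free, and Theorem~\ref{thm:upper} gives~(ii). An enumeration kernel of polynomial size for any of the three problems implies~(iii).

Assume (iii). Then the $H$-free graphs contain no hard class. By Lemma~\ref{lem:paths}, some linear forest contains $H$ as an induced subgraph, so $H$ is a linear forest. By Lemmas~\ref{lem:paths}--\ref{lem:P7}, $H$ contains none of $2P_4$, $3P_3$, and $P_7$ as an induced subgraph. Hence at most one component of $H$ has four or more vertices, at most two have three or more, and none has more than six. This is~(i).
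\end{proof}

A modulator to linear forests is a feedback vertex set. Lemma~\ref{lem:paths} therefore also settles the parameterization proposed in~\cite{GKKL}.

\begin{corollary}
Unless $\collapse$, \MC has no polynomial kernel when parameterized by the size of a given feedback vertex set, and none of \EMC, \EMin, and \EMax has a polynomial-delay enumeration kernel of polynomial size for this parameter.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

For classes defined by one forbidden induced subgraph, deciding the existence of a matching cut and listing all matching cuts have kernels of polynomial size in exactly the same cases, unless $\collapse$. The exponent in Theorem~\ref{thm:upper} is large, and the kernel passes through a circuit. Is there a direct kernel with $\Oh(k^2)$ vertices for the distance to cographs? It would also be interesting to determine how far the result for \EMin extends beyond cluster graphs.

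\end{document}
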